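# Cut is substitution: a short proof of session fidelity and erasure for πLL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove session fidelity and erasure for Montesi and Peressotti's calculus πLL with one short lemma and one induction. The proof covers links, additives, exponentials and polymorphism, and extends to the higher-order calculus. The lemma says that cut commutes with transitions of types, because a cut only substitutes an environment for a passive entry. We also show that the original statements fail for the rules as printed. The type transitions omit a rule prescribed by the authors' own recipe, and two rules for derivations are too restrictive. We prove the statements with these defects repaired, for all well-typed processes.

## 1. Introduction

The calculus πLL [7] is a π-calculus typed by classical linear logic. It has labelled transition systems on processes, on typing derivations and on types. Its main theorem [7, §4.3] has two parts.

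* **Session fidelity.** If $\vdash P:G$ and $P\xrightarrow{l}P'$, then $G\xrightarrow{l}G'$ for some $G'$ with $\vdash P':G'$.
* **Erasure.** The transitions of a typed process are exactly the images of the transitions of any one of its typing derivations.

**Previous work.** The reading of linear propositions as session types is due to Caires and Pfenning [2] and Wadler [9]. Labelled transitions on derivations were developed in [5, 6]. There, and later in [4], type preservation is obtained by giving a proof transformation for each transition rule.

Transitions of types, and session fidelity in this setting, are due to [7]. That paper reduces the theorem to a bisimulation between processes and derivations and a simulation of processes by types. Its arXiv text does not print the case analyses. We know of no later proof of session fidelity for πLL.

**What is new.** The rule-by-rule method has to treat sixteen action axioms for types and eight communication rules. It must also carry every action, and every pair of simultaneous actions, through a restriction. We reduce these obligations as follows.

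1. The sixteen axioms become two schemas, and the eight communication cases become one.
2. A simultaneous step of types is a commuting square of single steps, so pairs need no case analysis.
3. Restriction is handled for all labels by one substitution argument (Lemma 1).
4. One induction proves both parts of the theorem. It uses no behavioural theory, dialgebras, structural congruence or cut elimination.

Induction on transitions is the standard method for subject reduction [8]. Our two schemas adapt the generalised connectives of Danos and Regnier [3] and the polarities of Andreoli [1]. Representing concurrency by commuting squares is also standard [10].

**The statement needs a correction.** Read literally, the theorem of [7] is false, and that paper's running example refutes session fidelity. The recipe of [7] obtains the type rules by erasing processes from the derivation rules, but the printed figures omit the erased rule for restriction. Also, two derivation rules impose a condition on server environments that restriction does not preserve.

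Section 4 gives the counterexamples. It shows that all our type transitions follow from the printed rules and the omitted one, so we prove fidelity for the system the recipe prescribes. It also determines exactly which transitions the printed type rules match.

## 2. The calculus

### Typing

Types are built from variables $X,X^\perp$ with the dual pairs $1/\bot$, $\otimes/⅋$, $\oplus/\&$, $\exists/\forall$ and $?/!$. Duality $A^\perp$ exchanges the members of each pair throughout $A$.

An *environment* $\Gamma$ is a finite set of entries $x:A$. A *hyperenvironment* $G=\Gamma_1\mid\dots\mid\Gamma_n$ is a finite multiset of environments, called its *components*. The case $n=0$ is written $\varnothing$. All names in a hyperenvironment must be distinct, and $\mathrm n(G)$ is the set of them. We write $?\Gamma$ for an environment whose types all begin with $?$.

Define a partial operation by
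$$\mathrm{cut}_{xy}(G\mid\Gamma,x:A\mid\Delta,y:A^\perp)=G\mid\Gamma,\Delta .$$
The typing rules are the axioms $\vdash 0:\varnothing$ and $\vdash x{\leftrightarrow}y:(x:A^\perp,y:A)$, the rules
$$\frac{\vdash P:G\qquad\vdash Q:H}{\vdash P\mid Q:G\mid H}\ \text{Mix}\qquad\qquad\frac{\vdash P:G}{\vdash(\nu xy)P:\mathrm{cut}_{xy}G}\ \text{Cut},$$
and the rules of Table 1.

**Table 1. Typing of prefixes.**

| Process | Its type | Premise: type of the continuation |
|---|---|---|
| $x[\,].P$ | $x:1$ | $\varnothing$ |
| $x().P$ | $\Gamma,x:\bot$ | $\Gamma$ |
| $x[u].P$ | $\Gamma,\Delta,x:A\otimes B$ | $\Gamma,x:B\mid\Delta,u:A$ |
| $x(u).P$ | $\Gamma,x:A⅋B$ | $\Gamma,x:B,u:A$ |
| $x\triangleleft i.P$ | $\Gamma,x:A_1\oplus A_2$ | $\Gamma,x:A_i$ |
| $x\triangleright\{P_1,P_2\}$ | $\Gamma,x:A_1\&A_2$ | $\Gamma,x:A_i$ for each $P_i$ |
| $x[C].P$ | $\Gamma,x:\exists X.A$ | $\Gamma,x:A\{C/X\}$ |
| $x(X).P$ | $\Gamma,x:\forall X.A$ | $\Gamma,x:A$, with $X$ not free in $\Gamma$ |
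| $?x[u].P$ | $\Gamma,x:{?A}$ | $\Gamma,u:A$ |
| $!x(u).P$ | $?\Gamma,x:{!A}$ | $?\Gamma,u:A$ |
| $?x[\,].P$ (weakening) | $\Gamma,x:{?A}$ | $\Gamma$ |
| $?x[u,v].P$ (contraction) | $\Gamma,x:{?A}$ | $\Gamma,u:{?A},v:{?A}$ |

Names in brackets or parentheses are bound, as is $X$ in $x(X).P$. We work up to α-conversion and identify $(\nu xy)$ with $(\nu yx)$. Each constructor has exactly one typing rule, so typings can be inverted. We use two elementary facts.

* **(F1)** If $\vdash P:G$, then $\mathrm{fn}(P)=\mathrm n(G)$.
* **(F2)** Derivations are closed under injective renaming of names and substitution of types for type variables.

Indeed, each rule preserves (F1). With bound names and variables chosen fresh, each operation in (F2) sends an instance of a rule to an instance of the same rule.

### Actions

Table 2 lists the *actions*. An action on a name, its *subject*, requires that name to have a type of a given form. It leaves a list of zero, one or two *residual* entries.

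**Table 2. Actions and their residuals.**

| Output | Type of $x$ | Residuals | Input | Type of $y$ | Residuals |
|---|---|---|---|---|---|
| $x[\,]$ | $1$ | none | $y()$ | $\bot$ | none |
| $x[u]$ | $A\otimes B$ | $x:B,\ u:A$ | $y(v)$ | $A⅋B$ | $y:B,\ v:A$ |
| $x\triangleleft i$ | $A_1\oplus A_2$ | $x:A_i$ | $y\triangleright i$ | $A_1\&A_2$ | $y:A_i$ |
| $x[C]$ | $\exists X.A$ | $x:A\{C/X\}$ | $y(C)$ | $\forall X.A$ | $y:A\{C/X\}$ |
| $?x[u]$ | $?A$ | $u:A$ | $!y(v)$ | $!A$ | $v:A$ |
| $?x[\,]$ | $?A$ | $x:\bot$ | $!y()$ | $!A$ | $y:1$ |
| $?x[u,u']$ | $?A$ | $u:{?A}⅋{?A}$ | $!y(v,v')$ | $!A$ | $v:{!A}\otimes{!A}$ |

The two actions in a row, with the same $i$ or $C$, are said to *match*. Reading across each row gives:

* **(D)** Matching actions on dual types have equally many residuals, and corresponding residuals have dual types.

A *label* $l$ is $\tau$, a link $x{\leftrightarrow}y$, an action $a$, or an unordered pair of actions $a\|b$. We write $\mathrm n(l)$ for its names and $\mathrm{bn}(l)$ for its bound names.

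### Transitions of processes

The axioms, collectively called Act, are $a.P\xrightarrow{a}P$ for
$$a\in\{x[\,],\ x(),\ x[u],\ x(u),\ x\triangleleft i,\ x[C],\ ?x[u],\ !x(u)\},$$
together with
$$x\triangleright\{P_1,P_2\}\xrightarrow{x\triangleright i}P_i,\qquad x(X).P\xrightarrow{x(C)}P\{C/X\},$$
$$x{\leftrightarrow}y\xrightarrow{x\leftrightarrow y}0,\qquad x{\leftrightarrow}y\xrightarrow{y\leftrightarrow x}0,$$
$$?x[\,].P\xrightarrow{?x[\,]}x().P,\qquad ?x[u,v].P\xrightarrow{?x[u,v]}u(v).P,$$
$$!x(w).P\xrightarrow{!x()}{?z_1}[\,].\cdots{?z_n}[\,].x[\,].0,$$
$$!x(w).P\xrightarrow{!x(u,v)}{?z_1}[z_1',z_1''].\cdots{?z_n}[z_n',z_n''].u[v].({!u}(w).P'\mid{!v}(w).P'').$$
Here $z_1,\dots,z_n$ list $\mathrm{fn}(P)\setminus\{w\}$, and $u,v$ are distinct names not among them. The processes $P'$ and $P''$ are copies of $P$ with each $z_i$ renamed to a fresh $z_i'$ and $z_i''$, respectively.

The remaining rules are
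$$\frac{P\xrightarrow{l}P'}{P\mid Q\xrightarrow{l}P'\mid Q}\ \text{Par}\qquad\frac{P\xrightarrow{a}P'\quad Q\xrightarrow{b}Q'}{P\mid Q\xrightarrow{a\|b}P'\mid Q'}\ \text{Syn}\qquad\frac{P\xrightarrow{l}P'}{(\nu xy)P\xrightarrow{l}(\nu xy)P'}\ \text{Res}$$
$$\frac{P\xrightarrow{a\|b}P'}{(\nu xy)P\xrightarrow{\tau}(\nu r_1s_1)\cdots(\nu r_ks_k)P'}\ \text{Com}\qquad\frac{P\xrightarrow{y\leftrightarrow z}P'}{(\nu xy)P\xrightarrow{\tau}P'\{z/x\}}\ \text{Link}$$
with these side conditions.

* In Par, which also has a mirror image, $\mathrm{bn}(l)$ avoids $\mathrm{fn}(Q)$.
* In Syn, $\mathrm{bn}(a)$ avoids $\mathrm{fn}(Q)\cup\mathrm{bn}(b)$, and $\mathrm{bn}(b)$ avoids $\mathrm{fn}(P)$.
* In Res, $x,y\notin\mathrm n(l)$.
* In Com, $a$ is an output on $x$ with residual names $r_1,\dots,r_k$, and $b$ is a matching input on $y$ with residual names $s_1,\dots,s_k$.

The instances of Com are exactly the eight communication rules of [7].

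### Transitions of derivations

Read each constructor in the rules above as its typing rule, and let substitutions act on derivations. This gives the rules for transitions $D\xrightarrow{l}D'$ between derivations.

As in [7], three of these rules also prescribe the hyperenvironments at the two ends of their premise. In Res, $x$ and $y$ must keep their types and remain in different components. In Com and Link, the hyperenvironments must have the forms (1) and (2) displayed in Section 3.

### Transitions of types

Let $a$ be an action on $x$ that leaves residuals $r_1:A_1,\dots,r_k:A_k$ when $x$ has type $A$. According as $a$ is an output or an input, we have
$$G\mid\Gamma_1,\dots,\Gamma_k,x:A\ \xrightarrow{a}\ G\mid\Gamma_1,r_1:A_1\mid\dots\mid\Gamma_k,r_k:A_k,\tag{Out}$$
$$G\mid\Gamma,x:A\ \xrightarrow{a}\ G\mid\Gamma,r_1:A_1,\dots,r_k:A_k.\tag{In}$$
Thus an output separates its residuals and an input keeps them together. We also have
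$$G\mid x:A^\perp,y:A\xrightarrow{x\leftrightarrow y}G\qquad\text{and}\qquad G\xrightarrow{\tau}G.$$
We call $G$ the *frame* and $\Gamma,\Gamma_1,\dots,\Gamma_k$ the *contexts*. They are arbitrary, provided both sides are hyperenvironments.

Finally, for actions $a,b$ with no name in common, $G\xrightarrow{a\|b}G'$ means that there is a square
$$G\xrightarrow{a}G_1\xrightarrow{b}G',\qquad G\xrightarrow{b}G_2\xrightarrow{a}G'.$$

## 3. The proof

**Lemma 1 (cut is substitution).** Suppose that $G\xrightarrow{l}G'$, that $\mathrm{cut}_{xy}G$ is defined, and that $x,y\notin\mathrm n(l)$. Then $x$ and $y$ keep their types and lie in different components of $G'$, and
$$\mathrm{cut}_{xy}G\xrightarrow{l}\mathrm{cut}_{xy}G'.$$

*Proof.* The case $l=\tau$ is trivial. An action or link rewrites one component. If that component contains neither $x$ nor $y$, the cut takes place inside the frame.

Otherwise, by symmetry, it contains $x:A$, and the component $\Delta,y:A^\perp$ is in the frame. Since $x\notin\mathrm n(l)$, the entry $x:A$ belongs to a context of (Out) or (In). This context occurs exactly once on each side of the rule. On both sides, the cut deletes $\Delta,y:A^\perp$ from the frame and substitutes $\Delta$ for $x:A$ in that context. The result is another instance of the same rule.

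For a pair, apply this argument to the four edges of its square. ∎

**Theorem 2 (session fidelity and erasure).** Let $D$ be a derivation of $\vdash P:G$.

1. If $P\xrightarrow{l}P'$, there is a derivation $D'$ of some $\vdash P':G'$ such that $D\xrightarrow{l}D'$ and $G\xrightarrow{l}G'$.
2. If $D\xrightarrow{l}D'$ and $D'$ types $P'$, then $P\xrightarrow{l}P'$.

*Proof.* Part 2 holds because every derivation rule erases to a process rule.

For part 1, use induction on the proof of $P\xrightarrow{l}P'$, inverting the last rule of $D$. In each case $D'$ is the target of the derivation rule of the same name, so we only record its construction and type.

**Act.** For $a.P\xrightarrow{a}P$ and for branching, a premise in Table 1 types the target. The passage from conclusion to premise is an instance of (Out) or (In). For $x(X).P$, substitute $C$ for $X$ in the premise, which leaves $\Gamma$ unchanged. A link steps to $\vdash0:\varnothing$, as its type step requires. Four axioms remain.

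* For $?x[\,]$, the $\bot$ rule applied to the premise gives $\Gamma,x:\bot$.
* For $?x[u,v]$, the ⅋ rule applied to the premise gives $\Gamma,u:{?A}⅋{?A}$.
* For $!x()$, the $z_i$ are the names of $?\Gamma$, by (F1). So $n$ weakenings of the typing of $x[\,].0$ give $?\Gamma,x:1$.
* For $!x(u,v)$, two renamed copies of $D$, followed by Mix, $\otimes$ and $n$ contractions, give $?\Gamma,u:{!A}\otimes{!A}$.

These are the residuals in Table 2.

**Par.** A type step introduces no names other than those bound by its label. By (F1) and the side condition, we may add the type of $Q$ to the frame of the step given by induction. For a pair, do so on each edge. Mix types the target.

**Syn.** Induction gives steps $H\xrightarrow{a}H'$ and $K\xrightarrow{b}K'$, where $G=H\mid K$. By the side conditions, $a$ and $b$ share no name. For the same reason, the first step can be framed by $K$ or $K'$, and the second by $H$ or $H'$. These four steps form a square from $H\mid K$ to $H'\mid K'$. Mix types the target.

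**Res.** Apply Lemma 1 to the step given by induction. Cut types the target.

**Com.** The body of the restriction has a type $H\mid\Gamma,x:A\mid\Delta,y:A^\perp$, and $G=H\mid\Gamma,\Delta$. Follow the square given by induction along the output and then the input. By (D), the step is
$$\begin{aligned}&H\mid\Gamma,x:A\mid\Delta,y:A^\perp\\&\quad\xrightarrow{a\|b}\ H\mid\Gamma_1,r_1:A_1\mid\dots\mid\Gamma_k,r_k:A_k\mid\Delta,s_1:A_1^\perp,\dots,s_k:A_k^\perp,\end{aligned}\tag{1}$$
where $\Gamma=\Gamma_1,\dots,\Gamma_k$. For $i=k,\dots,1$, cut $r_i$ with $s_i$. Each cut merges one of the $k$ separate components into the last component. The resulting type is $H\mid\Gamma,\Delta=G$, and $G\xrightarrow{\tau}G$. This includes $k=0$, where $\Gamma$ is empty.

**Link.** The body again has a type $H\mid\Gamma,x:A\mid\Delta,y:A^\perp$. The step given by induction forces $\Delta$ to be $z:A$, and reads
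$$H\mid\Gamma,x:A\mid y:A^\perp,z:A\ \xrightarrow{y\leftrightarrow z}\ H\mid\Gamma,x:A.\tag{2}$$
Renaming $x$ to $z$ types the target by $H\mid\Gamma,z:A=G$, and $G\xrightarrow{\tau}G$. ∎

The diagrammatic formulations in [7, §2.3] follow at once. Parts 1 and 2 say that the map from derivations to processes is a homomorphism. For the middle system in the fidelity diagram, take the derivation transitions whose conclusions make a type step with the same label. The proof also restricts unchanged to the multiplicative fragment.

## 4. Comparison with the printed statement

Nothing in this section is used to prove Theorem 2.

### Misprints and freshness

We have corrected the following evident misprints in [7]:

* the labels in the synchronisation rules, in the multiplicative communication rules and in the type rule for $\forall$;
* the formulas and targets in the derivation rules for selection and type passing;
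* the substitution in Link, which is reversed for processes and missing for derivations.

We have also made freshness explicit in Syn and in server duplication. This is the usual variable convention, and it is needed. Without it, the typed process $x(y).y().x[\,].0\mid z().y[\,].0$ would step to the untypable process $y().x[\,].0\mid y[\,].0$.

### Two counterexamples

With the misprints corrected, the *printed type rules* are:

* $G\xrightarrow{\tau}G$ and the unframed link axiom;
* the unframed instances of (Out) and (In), except that $!x(u)$ and $!x(u,v)$ require a context of the form $?\Gamma$;
* a rule for adding a frame;
* a synchronisation rule deriving $G\mid H\xrightarrow{a\|b}G'\mid H'$ from $G\xrightarrow{a}G'$ and $H\xrightarrow{b}H'$.

**Example A.** The running example of [7] is the latch
$$(\nu x_1x_2)(\nu y_1y_2)\big(x().x_1[\,].0\mid y().y_1[\,].0\mid x_2().y_2().z[\,].0\big),$$
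of type $x:\bot,y:\bot,z:1$. By Syn, Par and Res, it has a transition labelled $x()\|y()$. Its type has one component, whereas the printed rules need two components to produce a pair. So fidelity fails for the printed rules, even in the multiplicative fragment.

**Example B.** The process
$$S=(\nu uv)\big({!x}(y).{?u}[\,].y[\,].0\ \mid\ z().{!v}(w).w[\,].0\big)$$
has type $x:{!1},z:\bot$, by cutting $u:{?\bot}$ with $v:{!1}$. It has a transition labelled $!x(y)$. Under the printed rules its type has none, because $\bot$ does not begin with $?$.

The same example refutes erasure as printed. The derivation rules of [7] for disposing of and duplicating a server require $\Delta$ in (1) to have the form $?\Delta$. The typed process $(\nu cx)({?c}[\,].t[\,].0\mid S)$ has a disposal step labelled $\tau$. Its derivations have no $\tau$-step, because here $\Delta$ is $z:\bot$. We allow any $\Delta$ in these two rules, as [7] already does in the rule for using a server.

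### The repair is the one the recipe prescribes

Erasing processes from the derivation rule Res gives the following rule, which is missing from the printed figures:
$$\frac{G\xrightarrow{l}G'}{\mathrm{cut}_{uv}G\xrightarrow{l}\mathrm{cut}_{uv}G'}\tag{R}$$
Here $u,v\notin\mathrm n(l)$, both cuts are defined, and $u,v$ keep their types.

**Proposition 3.** Every type transition of Section 2 is derivable from the printed type rules and (R). Hence session fidelity holds for every transition system on types that is closed under these rules.

*Proof.* We may ignore frames. The only single steps that are not printed axioms are server steps $\Gamma,x:{!A}\xrightarrow{a}\Gamma,r:B$. For these, take fresh $u,v$ and the printed instance with context $u:{?1}$. Add the frame $\Gamma,v:{!\bot}$ and apply (R).

A pair whose subjects lie in different components follows from its two single steps by synchronisation.

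Now let the subjects $x$ of $a$ and $y$ of $b$ lie in one component $E$. Either action can go first, so neither is an empty output, which needs a singleton component. Thus each step has at least one context. Write
$$E\xrightarrow{a}H\mid\Delta,y:B,R\xrightarrow{b}H\mid K,$$
where $\Delta,y:B$ is the context of the $a$-step containing $y$, and $R$ lists the residuals of $a$ placed with it.

In the $b$-step, $R$ lies within one context. This is clear if $|R|\le1$. If $|R|=2$, then $a$ is an input, and performing it last shows that its residuals end in the same component.

Take fresh $u,v$. Replace $\Delta,y:B$ by $u:1$ in the $a$-step. Replace $R$ by $v:\bot$ in the unframed $b$-step, choosing any context if $R$ is empty. The two resulting single steps have disjoint sources and disjoint targets. Synchronising them and applying (R) gives $E\xrightarrow{a\|b}H\mid K$. ∎

**Corollary 4.** Let $\vdash P:G$ and $P\xrightarrow{l}P'$. The printed type rules give a step $G\xrightarrow{l}G'$ with $\vdash P':G'$ if and only if neither of the following holds:

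1. $l$ is a pair whose subjects lie in the same component of $G$;
2. $l$ contains $!x(u)$ or $!x(u,v)$, and the component of $x$ is not of the form $?\Gamma,x:{!A}$.

*Proof.* In these two cases the printed rules give $G$ no step labelled $l$. In all other cases, the proof of Proposition 3 derives the step supplied by Theorem 2 without using (R). ∎

## 5. The higher-order extension

The calculus HOπLL [7, §5] adds abstractions $M=\lambda\rho.R$, which bind all free names of $R$ to formal parameters. It also adds dual types $\lceil H\rceil$ and $\lfloor H\rfloor$, where $H$ is a hyperenvironment over formal parameters.

Judgements become $\Theta\vdash P:G$, where $\Theta$ is a linear context of process variables $p:H$. Mix splits $\Theta$. The two axioms and the server rule require it to be empty, and the other rules carry it unchanged. In the $\forall$ rule, $X$ must also not be free in $\Theta$, a condition omitted in [7].

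Write $\Pi\vdash M:H$ for $\Pi\vdash R:H\rho$, and $M\langle\sigma\rangle$ for $M$ instantiated with the names $\sigma$. The new typing rules are
$$p:H\vdash p\langle\sigma\rangle:H\sigma\qquad\qquad\frac{\Pi\vdash M:H\qquad\Theta,p:H\vdash P:G}{\Theta,\Pi\vdash P[p:=M]:G}\ \text{Chop}$$
$$\frac{\Pi\vdash M:H\qquad\vdash P:\varnothing}{\Pi\vdash x[M].P:(x:\lceil H\rceil)}\qquad\qquad\frac{\Theta,p:H\vdash P:\Gamma}{\Theta\vdash y(p).P:(\Gamma,y:\lfloor H\rfloor)}.$$
Facts (F1) and (F2) hold as before, and $\Theta$ lists exactly the free process variables. Bound process variables, in terms and in labels, are taken distinct and fresh.

The new transition axioms are
$$x[M].P\xrightarrow{x[M]}P,\qquad y(p).P\xrightarrow{y(p)}P,\qquad p\langle\sigma\rangle\xrightarrow{p:=M}M\langle\sigma\rangle.$$
The first two labels are actions. There are four new rules.

* **HCom.** If $P\xrightarrow{x[M]\|y(p)}P'$, then $(\nu xy)P\xrightarrow{\tau}P'[p:=M]$.
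* **Run.** If $P\xrightarrow{p:=M}P'$, then $P[p:=M]\xrightarrow{\tau}P'$.
* **Lift.** If $P\xrightarrow{l}P'$ and $p$ does not occur in $l$, then $P[p:=M]\xrightarrow{l}P'[p:=M]$.
* **Ext.** If $P\xrightarrow{x[N]}P'$ and $p$ is free in $N$, then $P[p:=M]\xrightarrow{x[N[p:=M]]}P'$.

The condition in Ext is printed in [7] only for derivations. Derivation transitions are obtained from these rules as before, with derivations of the abstractions in the labels.

Types now step as pairs $\Theta;G$. The old steps leave $\Theta$ unchanged, simultaneous steps are still squares, and we add
$$\Theta,\Pi;\ G\mid x:\lceil H\rceil\ \xrightarrow{x[\Pi;H]}\ \Theta;\ G,$$
$$\Theta;\ G\mid\Gamma,y:\lfloor H\rfloor\ \xrightarrow{y(p)}\ \Theta,p:H;\ G\mid\Gamma,$$
$$\Theta,p:H;\ G\ \xrightarrow{p:=(\Pi;H)}\ \Theta,\Pi;\ G.$$
In the last rule, $G$ is obtained from some $H\sigma$ by adding components and cutting. This is the axiom of [7], closed under frames and (R).

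An abstraction may have several typings, while a type step uses a particular one. The statement below makes this choice explicit.

**Theorem 5.** Let $D$ derive $\Theta\vdash P:G$, and let $P\xrightarrow{l}P'$. If $l$ is $p:=M$, assume given a typing $\Pi\vdash M:H$ with $p:H$ in $\Theta$ and $\Pi$ disjoint from $\Theta$.

Then the abstractions sent in $l$ have typings for which the transition lifts to a transition from $D$ to a derivation of some $\Theta'\vdash P':G'$. Moreover, $\Theta;G\xrightarrow{\hat l}\Theta';G'$, where $\hat l$ replaces each abstraction by its typing. Conversely, every derivation transition erases to a process transition.

*Proof.* The converse again holds rule by rule. Lemma 1 persists: the first two new type rules act on hyperenvironments as (Out) and (In) with $k=0$, and the third is closed under cut by definition.

The cases of Theorem 2 therefore go through with $\Theta$ carried along. In Par and Syn, the other process context joins the frame. For Par, note that a process can only invoke one of its free variables, so the hypothesis on $M$ passes to the side that moves. The new axioms follow from the typing premises and, for invocation, from (F2).

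In HCom, induction gives $\Pi\vdash M:H$ and a step
$$\Theta_0,\Pi;\ K\mid x:\lceil H\rceil\mid\Delta,y:\lfloor H\rfloor\ \longrightarrow\ \Theta_0,p:H;\ K\mid\Delta.$$
Chop restores the original type $\Theta_0,\Pi;\ K\mid\Delta$.

In the other three cases the source is $Q[p:=M]$, with $\Theta_0,p:H\vdash Q:G$ and $\Pi\vdash M:H$.

* **Run.** Apply induction with this typing of $M$. The target has the original type $\Theta_0,\Pi;G$.
* **Lift.** Since $p$ does not occur in $l$, the entry $p:H$ lies in the unchanged part of the process context in every step involved. Substitute $\Pi$ for it, as in Lemma 1. Chop types the target.
* **Ext.** Induction gives $\Theta_0=\Theta',\Xi$ and $G=G'\mid x:\lceil K\rceil$, with $\Xi,p:H\vdash N:K$ and $\Theta'\vdash P':G'$. Chop gives $\Xi,\Pi\vdash N[p:=M]:K$. The output rule then takes $\Theta',\Xi,\Pi;G$ to $\Theta';G'$. ∎
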